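\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\exend}{\hfill$\blacktriangleleft$}

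\title{Determination Problems for Orbit Closures\\ without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial invariants of a linear loop are described by the Zariski
closure of an orbit of a matrix group. The orbit-closure determination problem
runs in the opposite direction: given a variety and a number $s$, is the variety
the orbit closure of a point under a group that is topologically generated by
$s$ matrices? Ait El Manssour, Kenison, Shirmohammadi, Varonka and Worrell
solved this problem in polynomial space for commutative groups, and left the
general case open.

We solve the general case, with the same time and space bounds. The method also
decides whether a variety is an $s$-generated matrix group, and whether some
$s$-generated orbit closure lies between two given varieties. All three problems
reduce in polynomial time to sentences over the reals with three quantifier
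blocks. For densely encoded irreducible varieties we place orbit-closure
determination in the polynomial hierarchy, assuming the generalised Riemann
hypothesis. The main tool is a structure theorem: inside a group defined by
equations of bounded degree, every $s$-generated subgroup can be enlarged to an
$s$-generated subgroup whose elements all have short straight-line programs.
\end{abstract}

\section{Introduction}

\subsection{Orbit Closures and Invariants}

Write $K=\overline{\Q}$ for the field of algebraic numbers. The \emph{orbit
closure} of $\bm v\in K^d$ under a group $G\le\GL_d(K)$ is the smallest variety
$\overline{G\bm v}$ that contains every point $g\bm v$ with $g\in G$. It records
all polynomial identities that hold along the orbit. A Zariski-closed group $G$
is \emph{$s$-generated} if it is the closure in $\GL_d(K)$ of
$\langle M_1,\ldots,M_s\rangle$ for some matrices $M_1,\ldots,M_s$.

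Passing from generators to equations is a well-studied task. Derksen, Jeandel
and Koiran~\cite{DJK} showed how to compute the closure of a finitely generated
matrix group, and Nosan et al.~\cite{NPSSW} gave an elementary bound. The
extension to semigroups yields the strongest polynomial invariants of affine
programs~\cite{HOPW}.

Less is known about passing from equations to generators. The problem for a
single rational generator of prescribed bit size is treated in~\cite{AKSV}.
Kahle and Vill~\cite{KV} recognise varieties that become toric after a linear
change of coordinates, and Biaggi et al.~\cite{BDGMM} compute the symmetry Lie
algebra of a parametrised variety. The work closest to ours is that of Ait El
Manssour, Kenison, Shirmohammadi, Varonka and Worrell~\cite{AKSVW}. They posed
the first two problems below and decided both in polynomial space when the group
is required to be commutative. They left the unrestricted problems open, and we
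know of no earlier decision procedure for unrestricted orbit-closure
determination.

\subsection{Determination Problems}

An instance with parameters $(s,d,m,b)$ consists of an integer $s\ge1$ and $m$
polynomials of total degree at most $b$, where $b\ge2$. After clearing
denominators the coefficients are integers, and $\tau$ bounds their bit size and
that of $s$. Polynomials are given as lists of monomials.
\begin{itemize}
\item \textbf{Group Determination.} The polynomials define a closed subset $Z$
of $\GL_d(K)$. Is $Z$ an $s$-generated group?
\item \textbf{Orbit-closure Determination.} The polynomials define
$Z\subseteq K^d$. Are there an $s$-generated group $G\le\GL_d(K)$ and a point
$\bm v$ with $\overline{G\bm v}=Z$?
\item \textbf{Orbit-closure Sandwich.} The polynomials come in two lists, which
define $Y,Z\subseteq K^d$. Are there an $s$-generated group $G\le\GL_d(K)$ and a
point $\bm v$ with $Y\subseteq\overline{G\bm v}\subseteq Z$?
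\end{itemize}
The second problem is the case $Y=Z$ of the third. Each problem has a
\emph{commutative variant}, in which the group must also be commutative.

\begin{example}\label{ex:sphere}
Let $Z\subseteq K^3$ be the sphere $x_1^2+x_2^2+x_3^2=1$. A matrix that
preserves $Z$ is orthogonal, and commutative subgroups of $\mathrm O_3(K)$ have
dimension at most one. So the commutative variant has a negative answer for
every $s$. However, $Z$ is an orbit of the $2$-generated group
$\mathrm{SO}_3(K)$. \exend
\end{example}

A natural first step is to compute the group $\Sym(Z)$ of all invertible
matrices that preserve $Z$. This does not settle the problem, because the number
of generators can go up or down on passing to a subgroup.

\begin{example}
Consider groups of affine maps of $K^n$, for $n\ge3$. The translations need $n$
generators. Adding the dilations raises the number to $n+1$, and adding all
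invertible linear maps lowers it to $2$. The number also drops to $2$ if we add
to the translations only the symmetric group $S_{n+1}$, in its standard
representation. These values follow from Theorem~\ref{thm:gen}. All four groups
are transitive, so disconnected groups cannot be ignored even when the variety
is irreducible. \exend
\end{example}

\subsection{Application to Loop Synthesis}

Consider a loop that starts with $\bm x\leftarrow\bm v$ and, in each iteration,
chooses nondeterministically one of $s$ invertible updates
$\bm x\leftarrow M_i\bm x$. A closed subsemigroup of $\GL_d(K)$ is a group, so
the closure of the set of reachable states is
$\overline{\langle M_1,\ldots,M_s\rangle\bm v}$. Orbit-closure determination
thus asks for a loop with $s$ branches whose strongest polynomial invariant
is~$Z$. The procedure of~\cite{AKSVW} covers the loops in which the order of the
updates is immaterial, and ours covers all of them. The sandwich problem allows
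a looser specification: $Z$ must be an invariant, and no polynomial invariant
may exclude a state of~$Y$.

Once an instance is known to be positive, a loop can be found by enumerating
candidates and testing each with~\cite{DJK}. We make no claim about the cost of
this search.

\subsection{Overview of the Main Result}

\begin{theorem}\label{thm:main}
Group determination, orbit-closure determination and orbit-closure sandwich, for
arbitrary matrix groups and also in their commutative variants,
\begin{enumerate}
\item can be decided in time $(mb)^{\poly(d)}\tau^{O(1)}$;
\item can be decided in space $(d\log(mb\tau))^{O(1)}$, and so lie in
$\mathsf{PSPACE}$;
\item reduce in polynomial time to the truth of
$\exists^*\forall^*\exists^*$-sentences over the reals.
\end{enumerate}
\end{theorem}

Items 1 and 2 are the bounds obtained in~\cite{AKSVW} for commuting matrices,
with the dependence on $m$ and $\tau$ made explicit.

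Item 3 connects the problems with recent progress on the counting hierarchy,
which began with the work of Andrews, Garg and Schost on Hilbert's
Nullstellensatz~\cite{AGS}. A preprint of Meiburg~\cite[Theorem~3]{Mei} states
that, for fixed $w$, real sentences with $w$ quantifier blocks can be decided in
level $9w+17$ of that hierarchy. Granting that result, all our problems lie in
$\mathsf{C}_{44}\mathsf{P}$. Nothing else in this paper depends on it.

For irreducible varieties the real quantifier alternations can be removed. Call
an instance \emph{dense} if each polynomial is given by the full list of its
$\binom{d+b}{d}$ coefficients.

\begin{theorem}\label{thm:irr}
Assume the generalised Riemann hypothesis. On dense instances in which $Z$ is
promised to be irreducible, orbit-closure determination and its commutative
variant lie in $\mathsf{P}^{\mathsf{AM}}\subseteq\Delta_3^p$.
\end{theorem}

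The difficulty in both theorems is that the closure of
$\langle M_1,\ldots,M_s\rangle$ is not first-order definable from the entries of
the $M_i$. We therefore quantify over a different description of the group. The
argument has three steps.
\begin{enumerate}
\item For $s\ge2$, a group is $s$-generated if and only if it is generated by a
reductive group $L$ whose component group is $s$-generated, together with $s$
unipotent matrices, the last of which commutes with $L$
(Theorem~\ref{thm:gen}).
\item This description involves $L$ only through its linear span and its
component group. Hence $L$ can be enlarged inside its span without using more
generators. We enlarge it until its identity component and its number of
components are controlled by the degree~$b$.
\item Every element of the enlarged group is computed by a straight-line program
of length $\poly(d)$, if raising to a power counts as one step
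(Theorem~\ref{thm:env}). Membership in the group then has a short existential
definition.
\end{enumerate}

\noindent\textbf{Sources of the Method.}
From~\cite{AKSVW} we take the use of a degree bound to control tori, and the
passage from Zariski to Euclidean closure. Counting cocycles to find the number
of generators goes back to Gasch\"utz~\cite{Gas}, and Abels and Noskov~\cite{AN}
give a formula of this kind for connected solvable Lie groups. We do not claim
the numerical criterion in Theorem~\ref{thm:gen}(b) as a new idea, but we prove
it because we need it for disconnected groups over $\overline\Q$. Enlarging a
group to a member of a bounded family is a technique of Hrushovski~\cite{Hru},
also used in~\cite{NPSSW}. Our enlargement must in addition preserve the number
of generators. Nies and Tent~\cite{NT} used straight-line programs to write short
first-order descriptions of finite groups.

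\subsection{Outline}

Section~\ref{sec:primer} lists the results that we quote.
Section~\ref{sec:gen} characterises $s$-generated groups, with the reductive case
deferred to Appendix~\ref{app}. Section~\ref{sec:group} proves the structure
theorem and solves group determination. Section~\ref{sec:orbit} completes the
proof of Theorem~\ref{thm:main}, and Section~\ref{sec:irr} proves
Theorem~\ref{thm:irr}.

\section{Primer on Algebraic Groups}\label{sec:primer}

Our general reference is~\cite{Borel}. Algebraic groups are linear and defined
over $K$, modules are rational and finite dimensional, and topological terms
refer to the Zariski topology unless we say otherwise. We write $G^\circ$ for the
identity component of $G$, and $V^G$ for the fixed vectors of a module $V$.
Reductive groups need not be connected. The diagonal matrix with entries
$t_1,\ldots,t_d$ is $\Delta(t_1,\ldots,t_d)$.

\medskip\noindent\textbf{Unipotent and Reductive Groups.}
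If $X$ is nilpotent then $\exp X$ topologically generates the connected group
$\exp(KX)$. A closed subgroup of a unipotent group $U$ that maps onto $U/[U,U]$
is equal to $U$. The quotient $U/[U,U]$ is a vector space, which $\exp$
identifies with the abelianisation of $\Lie U$, and its closed subgroups are its
linear subspaces. An element of a torus $(K^\times)^k$ whose coordinates are
distinct primes is a topological generator, and so are its nonzero powers.

\begin{fact}[\cite{Mostow}, {\cite[Chapter VIII]{Hoch}}]\label{f:levi}
Every algebraic group is a semidirect product $U\rtimes L$ of its unipotent
radical $U$ and a reductive subgroup $L$. Every reductive subgroup is conjugate
under $U$ to a subgroup of $L$. All modules of a reductive group are semisimple.
Conversely, a closed subgroup of $\GL_d(K)$ is reductive if $K^d$ is a semisimple
module for it.
\end{fact}

It follows that a closed subgroup of $\GL_d(K)$ is reductive exactly when its
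linear span is a semisimple algebra.

\begin{fact}[{\cite[\S2.2 and \S7]{Borel}}]\label{f:conn}
The abstract group $H$ generated by a family of closed connected subgroups of
$\GL_d(K)$ is closed and connected. Each element of $H$ is a product of at most
$2d^2$ elements of these subgroups, and $\Lie H$ is spanned by the
$H$-conjugates of their Lie algebras.
\end{fact}

\noindent\textbf{Finite Groups and Words.}
A \emph{straight-line program} of length $\ell$ computes a group element from
given generators by at most $\ell$ multiplications and inversions, reusing
earlier results freely. It represents a word of length at most $2^\ell$.

\begin{fact}\label{f:finite}
\begin{enumerate}
\item Every algebraic group has a finite subgroup that meets all its
components~\cite[Lemme~5.11]{BoSe}.
\item Every finite subgroup of $\GL_d(K)$ has an abelian normal subgroup of index
at most $J(d)=(\sqrt{8d}+1)^{2d^2}$ \textup(Jordan and Schur,
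see~\cite[\S36]{CR}\textup).
\item Every element of a finite group $\Phi$ is computed from any generating set
by a straight-line program of length at most
$(1+\log_2|\Phi|)^2$~\cite[Theorem~3.1]{BaSz}.
\end{enumerate}
\end{fact}

Let $\Gamma$ be the free group on $\xi_1,\ldots,\xi_s$, and let
$h=(h_1,\ldots,h_s)$ be a tuple of elements that normalise a torus $T$. For
$w\in\Gamma$ and $t\in T^s$ define $\phi_w(t)\in T$ by
\[ w(t_1h_1,\ldots,t_sh_s)=\phi_w(t)\,w(h). \]
Then
\begin{equation}\label{eq:phi}
\phi_{\xi_i}(t)=t_i,\qquad
\phi_{ww'}(t)=\phi_w(t)\cdot w(h)\,\phi_{w'}(t)\,w(h)^{-1}.
\end{equation}
In particular each $\phi_w\colon T^s\to T$ is a homomorphism of algebraic groups.

\medskip\noindent\textbf{Degrees and Decision Procedures.}
We say that a subgroup of $\GL_d(K)$ is \emph{defined in degree $b$} if it is the
set of invertible zeros of a family of polynomials over $K$, of degree at most
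$b$ in the matrix entries.

\begin{fact}\label{f:deg}
A group $S\le\GL_d(K)$ defined in degree $b$ has at most $b^{d^2}$ components, by
B\'ezout's inequality~\cite{HS}. If $S$ consists of diagonal matrices, then it is
defined among the invertible diagonal matrices by equations
$t_1^{n_1}\cdots t_d^{n_d}=1$ with all
$|n_i|\le b$~\cite[Proposition~3.2.14]{BG}.
\end{fact}

\begin{fact}[{\cite[Chapter I, \S10]{Mumford}}]\label{f:euc}
A constructible set, and in particular an orbit of an algebraic group, has the
same closure in the Zariski and Euclidean topologies.
\end{fact}

The source states this over $\mathbb C$. It transfers to $K$ because
$K\cap\mathbb R$ and $\mathbb R$ satisfy the same first-order sentences with
parameters in $K\cap\mathbb R$. We treat a variable over $K$ as a pair of
variables over $K\cap\mathbb R$.

\begin{fact}[{\cite[Theorem~1.1]{Ren}}, see also~\cite{BPR}]\label{f:fo}
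Fix the number of quantifier blocks. Consider a prenex sentence over the reals of
length $\sigma$, with $n$ variables and at most $M$ integer polynomials of degree
at most $D$, where $M,D\ge2$. Its truth can be decided in time
$(MD)^{\poly(n)}\sigma^{O(1)}$. It can also be decided in parallel time, and
hence in space, $(n\log(MD\sigma))^{O(1)}$.
\end{fact}

\section{Topological Generators}\label{sec:gen}

We start from the reductive case, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:red}
Let $s\ge2$. A reductive group $L$ is $s$-generated if $L/L^\circ$ is
$s$-generated.
\end{proposition}

\begin{theorem}\label{thm:gen}
Let $s\ge2$, and let $G=U\rtimes L\le\GL_d(K)$ be as in Fact~\ref{f:levi}. Put
$M=U/[U,U]$, and let $\mu_V=\dim\Hom_L(M,V)$ for each simple $L$-module $V$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is $s$-generated.
\item[(b)] $G/G^\circ$ is $s$-generated, and $\mu_V\le(s-1)\dim V+\dim V^L$ for
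every simple $L$-module $V$.
\item[(c)] $G$ is topologically generated by a reductive subgroup $L_0$ and
matrices $\exp X_1,\ldots,\exp X_s$, where $L_0/L_0^\circ$ is $s$-generated, the
$X_i$ are nilpotent, and $X_s$ commutes with $L_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard a simple $L$-module $V$ as a $G$-module on which $U$ acts trivially. For
$\pi\in\Hom_L(M,V)$ and $a\in V$ define
\[ c_{\pi,a}(ul)=\pi(\bar u)+la-a\qquad(u\in U,\ l\in L), \]
where $\bar u$ is the class of $u$ in $M$. This regular map satisfies the cocycle
identity $c(gg')=c(g)+g\,c(g')$, so its zero set is a closed subgroup of $G$. It
is identically zero if and only if $\pi=0$ and $a\in V^L$.

\emph{(a) implies (b).} The first assertion of (b) is clear. The maps $c_{\pi,a}$
form a space of dimension $\mu_V+\dim V-\dim V^L$. Evaluation at $s$ topological
generators embeds this space in $V^s$, which gives the inequality.

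\emph{(b) implies (a).} Since $L/L^\circ\cong G/G^\circ$,
Proposition~\ref{prop:red} gives topological generators $l_1,\ldots,l_s$ of $L$.
The subspace
\[ B_V=\{(l_1a-a,\ldots,l_sa-a):a\in V\}\subseteq V^s \]
has dimension $\dim V-\dim V^L$. By (b) there is an injective linear map
$\iota_V\colon\Hom_L(M,V)\to V^s$ whose image meets $B_V$ only in $0$. As
$M\cong\bigoplus_V V^{\mu_V}$, we can choose $u_1,\ldots,u_s\in U$ such that
$(\pi(\bar u_1),\ldots,\pi(\bar u_s))=\iota_V(\pi)$ for all $V$ and $\pi$.

Let $H$ be topologically generated by the $u_il_i$. Then $HU=G$. Suppose that
$H\ne G$. The image of $H\cap U$ in $M$ is then a proper submodule, so it is
killed by some nonzero $\pi\colon M\to V$ with $V$ simple. The image of $H$ under
the induced map $G\to V\rtimes L$ meets $V$ trivially and maps onto $L$. By
Fact~\ref{f:levi} it is conjugate to $L$ under $V$. Hence there is $a\in V$ with
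$\pi(\bar u_i)=l_ia-a$ for all $i$. This says that $\iota_V(\pi)\in B_V$, a
contradiction.

\emph{(b) implies (c).} Take $L_0=L$. By (b) we can write $M=M'\oplus M''$, where
$M''$ is trivial of dimension at most one and every $V$ occurs in $M'$ at most
$(s-1)\dim V$ times. Let $V$ range over the simple constituents of $M$. The
module $\bigoplus_V\End(V)\cong\bigoplus_VV^{\dim V}$ is cyclic, by the density
theorem, so $M'$ is generated by $s-1$ elements. Add a vector that spans $M''$ as
the last element. Lift these $s$ elements to $X_1,\ldots,X_s$ along an
$L$-equivariant section of $\Lie U\to M$. Then $X_s$ commutes with $L$. The
closed group generated by $L$ and the $\exp X_i$ meets $U$ in a subgroup that
maps onto $M$, so it is $G$.

\emph{(c) implies (b).} Each $u_i=\exp X_i$ lies in $G^\circ$, so $G/G^\circ$ is
a quotient of $L_0/L_0^\circ$. Condition (b) does not depend on the choice of
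$L$, so by Fact~\ref{f:levi} we may assume $L_0\le L$. The maps $c_{\pi,a}$ with
$a\in V^{L_0}$ vanish on $L_0$ and form a space of dimension
$\mu_V+\dim V^{L_0}-\dim V^L$. Such a map $c$ is determined by
$c(u_1),\ldots,c(u_s)$. For $l\in L_0$ we have
\[ l\,c(u_s)=c(lu_s)=c(u_sl)=c(u_s), \]
so $c(u_s)\in V^{L_0}$. The dimension of the space is therefore at most
$(s-1)\dim V+\dim V^{L_0}$. Cancelling $\dim V^{L_0}$ gives (b).
\end{proof}

The commutative counterpart is essentially contained in~\cite{AKSVW}. It also
covers $s=1$, since a $1$-generated group is commutative.

\begin{proposition}\label{prop:comm}
Let $s\ge1$. A closed group $G\le\GL_d(K)$ is commutative and $s$-generated if
and only if condition \textup{(c)} holds with $L_0$ commutative and with the
$X_i$ commuting with $L_0$ and with one another.
\end{proposition}

\begin{proof}
A commutative group is the direct product of its semisimple and unipotent parts.
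If it is $s$-generated, take the first factor as $L_0$, and the logarithms of the
unipotent parts of the generators as the $X_i$.

Conversely, a commutative reductive group $L_0$ is diagonalisable. By
Fact~\ref{f:finite}(1), choose $f_1,\ldots,f_s\in L_0$ of finite order that
generate $L_0/L_0^\circ$. Choose $t$ in the torus $L_0^\circ$ all of whose
nonzero powers are topological generators. Then $l_1=tf_1$ and $l_i=f_i$, for
$i>1$, generate $L_0$ topologically. Closed groups contain the Jordan components
of their elements, so the $l_i\exp X_i$ generate $G$ topologically.
\end{proof}

\begin{corollary}\label{cor:s0}
Every closed subgroup $G$ of $\GL_d(K)$ is $s_0$-generated, where
$s_0=d^2+d+\lceil\log_2J(d)\rceil$.
\end{corollary}

\begin{proof}
A finite abelian subgroup of $\GL_d(K)$ is diagonalisable, and so has $d$
generators. By Fact~\ref{f:finite}(1,2), $G/G^\circ$ has at most
$d+\log_2J(d)$ generators. Moreover $\mu_V\le d^2\le s_0-1$, so
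Theorem~\ref{thm:gen}(b) holds.
\end{proof}

In each of our problems we may thus replace $s$ by $\min(s,s_0)$. From now on
$s\le s_0=\poly(d)$, and an instance with $s=1$ is treated as an instance of the
commutative variant.

\section{Group Determination}\label{sec:group}

\subsection{Frames and Programs}

We now turn condition (c) into a finite list of parameters.

\begin{definition}\label{def:frame}
An \emph{$s$-frame} $\cF$ consists of matrices $f_1,\ldots,f_s\in\GL_d(K)$,
nilpotent matrices $X_1,\ldots,X_s$, and homomorphisms
\[ \lambda_j(t)=P_j\,\Delta(t^{a_{j1}},\ldots,t^{a_{jd}})\,P_j^{-1}
\qquad(1\le j\le d^2), \]
where $P_j\in\GL_d(K)$ and $a_{jk}\in\Z$. We require that
\begin{enumerate}
\item the unital algebra $\cA$ generated by the $f_i$ and the $\lambda_j(2)$ is
semisimple, and
\item $X_s$ commutes with the $f_i$ and the $\lambda_j(2)$.
\end{enumerate}
The \emph{height} of $\cF$ is $\max|a_{jk}|$. Its \emph{generators} are the
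$f_i$, $\lambda_j(2)$ and $\exp X_i$, and $G_\cF$ is the closed group that they
generate. The frame is \emph{commutative} if the $f_i$, $\lambda_j(2)$ and $X_i$
commute pairwise.
\end{definition}

A frame lists more than $s$ generators, but $s$ are enough.

\begin{proposition}\label{prop:sound}
Let $\cF$ be an $s$-frame. If $s\ge2$ then $G_\cF$ is $s$-generated. If $\cF$ is
commutative then $G_\cF$ is commutative and $s$-generated.
\end{proposition}

\begin{proof}
Let $L_0$ be the closed group generated by the $f_i$ and the $\lambda_j(2)$. It
spans $\cA$, so it is reductive. It contains the connected groups
$\lambda_j(K^\times)$, so the $f_i$ generate $L_0/L_0^\circ$. Apply
Theorem~\ref{thm:gen} or Proposition~\ref{prop:comm}.
\end{proof}

Let $E$ be the least power of two with $E\ge b^{2d^2}$. A \emph{program} of
length $\ell$ over $\cF$ is a sequence of matrices $g_1,\ldots,g_\ell$ in which
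each $g_k$ has one of the forms
\[ \Id,\qquad f_i,\qquad\lambda_j(t),\qquad\exp(t'X_i),\qquad g_pg_q,\qquad
g_p^{-1},\qquad g_p^{\,e}. \]
Here $t\in K^\times$, $t'\in K$, $p,q<k$, and $0\le e<E$. The \emph{output} is
$g_\ell$, and $\Pi_\ell(\cF)$ is the set of all outputs. This set lies in
$G_\cF$, contains the generators of $\cF$, and increases with $\ell$.

\subsection{Enlarging a Subgroup}

Fact~\ref{f:finite}(3) gives programs whose length depends on the order of the
group. The next lemma removes that dependence by using powers. This is what keeps
our running time polynomial in $b$ when $d$ is fixed.

\begin{lemma}\label{lem:finite}
There is a polynomial $p_0$ with the following property. If $f_1,\ldots,f_s$
generate a finite group $F\le\GL_d(K)$, then every element of $F$ has the form
$c_1^{e_1}\cdots c_r^{e_r}c_0$, where $e_j\in\Z$, $r\le p_0(d+s)$, and each $c_j$
is computed from the $f_i$ by a straight-line program of length at most
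$p_0(d+s)$.
\end{lemma}

\begin{proof}
Let $A$ be an abelian normal subgroup of $F$ of index at most $J(d)$, and let
$V_1,\ldots,V_k$ be its weight spaces in $K^d$. Let $T\cong(K^\times)^k$ be the
torus of matrices that act as a scalar on each $V_j$. Then $A\le T$, and $F$
normalises $T$ and permutes its coordinates. The group $\Omega=FT/T$ has order
$n\le J(d)$.

The class of the extension $FT$ in $H^2(\Omega,T)$ is killed by $n$. The $n$th
power map of $T$ is surjective, with kernel $T[n]$ of order $n^k$. By the long
exact sequence, the class comes from $H^2(\Omega,T[n])$. Hence $FT$ has a
subgroup $F_0$ of order $n^{k+1}$ with $TF_0=FT$. Write $f_i=t_ih_i$ with
$t_i\in T$ and $h_i\in F_0$, and put $\Phi=\langle h_1,\ldots,h_s\rangle$.

Let $\ell_0=\lceil(1+(d+1)\log_2J(d))^2\rceil$. By Fact~\ref{f:finite}(3), for
each $q\in\Phi$ there is a word $w_q\in\Gamma$ with $w_q(h)=q$ that has a
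straight-line program of length at most $\ell_0$. For $q=1$ take the empty word.
By Schreier's lemma, the group $R=\{w\in\Gamma:w(h)=1\}$ is generated by the
\emph{Schreier words} $w_q\,\xi_i\,w_{qh_i}^{-1}$. Each has a straight-line
program of length at most $2\ell_0+3$, and has word length at most
$2^{\ell_0+2}$.

For $w\in R$ we have $w(f)=\phi_w(t)$. By~\eqref{eq:phi}, the map
$w\mapsto\phi_w$ is a homomorphism from $R$ to
$\Hom(T^s,T)=\Z^{sk^2}$. Let $\Lambda$ be its image and $\rho\le sd^2$ the rank
of $\Lambda$. Again by~\eqref{eq:phi}, each letter of $w$ contributes to $\phi_w$
plus or minus a $k\times k$ permutation matrix in one of the $s$ blocks. So
Schreier words map to vectors of Euclidean norm at most
$\beta=d\,2^{\ell_0+2}$.

Choose $\rho$ Schreier words with linearly independent images. By Hadamard's
inequality these images span a lattice of covolume at most $\beta^\rho$. The
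integer lattice $\Lambda$ has covolume at least $1$, so the index of this
sublattice in $\Lambda$ is at most $\beta^\rho$. Adding a Schreier word whose
image is outside the current sublattice at least halves the index. Thus $\Lambda$
is generated by the images of Schreier words $y_1,\ldots,y_r$ with
$r\le\rho(1+\log_2\beta)$.

Finally, any $w\in\Gamma$ equals $y\,w_q$ with $q=w(h)$ and $y\in R$. Writing
$\phi_y=\sum_je_j\phi_{y_j}$ in $\Lambda$, we obtain
$w(f)=y_1(f)^{e_1}\cdots y_r(f)^{e_r}\,w_q(f)$. Both $r$ and $\ell_0$ are
polynomial in $d+s$.
\end{proof}

The following structure theorem underlies all our procedures.

\begin{theorem}\label{thm:env}
There is a number $\ell=\poly(d)$ with the following property. Let
$S\le\GL_d(K)$ be defined in degree $b$, and let $G\le S$ be $s$-generated. Then
there is an $s$-frame $\cF$ of height less than $E$ such that
\[ G\le G_\cF\le S\qquad\text{and}\qquad G_\cF=\Pi_\ell(\cF). \]
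The group $G_\cF^\circ$ is generated by conjugates under $G_\cF$ of the groups
$\lambda_j(K^\times)$ and $\exp(KX_i)$. If $G$ is commutative then $\cF$ can be
chosen commutative.
\end{theorem}

\begin{proof}
Take $L_0$ and $X_1,\ldots,X_s$ from Theorem~\ref{thm:gen}(c), or from
Proposition~\ref{prop:comm} if $G$ is commutative. Let $\cA$ be the linear span
of $L_0$, a semisimple algebra. Put
\[ S_1=S\cap\cA,\qquad N=S_1^\circ,\qquad L_1=L_0N. \]
The group $S_1$ is defined in degree $b$. It contains $L_0$, so it spans $\cA$
and is reductive. We have $L_1^\circ=N$, and $|L_1/N|\le b^{d^2}$ by
Fact~\ref{f:deg}. Since $L_0^\circ\le N$, the group $L_1/N$ is a quotient of
$L_0/L_0^\circ$, and so is $s$-generated.

\emph{Choice of the $\lambda_j$.} Let $T$ be a maximal torus of $N$, and choose
$P$ such that $T_0=P^{-1}TP$ is diagonal. The diagonal matrices in $P^{-1}S_1P$
form a group defined in degree $b$. Its identity component is $T_0$, because $T$
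is maximal. By Fact~\ref{f:deg}, the integer vectors $\bm a$ for which
$t\mapsto\Delta(t^{a_1},\ldots,t^{a_d})$ takes values in $T_0$ are the solutions
of a homogeneous linear system with integer coefficients in $[-b,b]$. By Cramer's
rule, the rational solution space is spanned by integer vectors with entries at
most $d!\,b^d<E$ in absolute value. The corresponding one-parameter subgroups
generate $T_0$.

A connected reductive group is generated by the conjugates of a maximal torus.
So $N$ is generated by one-parameter subgroups of height less than $E$. Select
these one at a time, each outside the group generated so far. By
Fact~\ref{f:conn} the dimension rises at every step. After padding with trivial
subgroups we obtain $\lambda_1,\ldots,\lambda_{d^2}$ whose images generate $N$.

\emph{Choice of the $f_i$.} By Fact~\ref{f:finite}(1), choose $f_1,\ldots,f_s$ in
a finite subgroup of $L_1$ such that they generate $L_1/N$. The $f_i$ and the
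$\lambda_j(2)$ generate $L_1$ topologically. As $L_0\le L_1\subseteq\cA$, they
generate the algebra $\cA$. The matrix $X_s$ commutes with $L_0$ and hence with
$\cA$. So we have an $s$-frame $\cF$, and $G\le G_\cF\le S$. If $G$ is
commutative then $\cA$ is commutative and commutes with every $X_i$, so $\cF$ is
commutative.

\emph{Short programs.} Apply Lemma~\ref{lem:finite} to
$\langle f_1,\ldots,f_s\rangle$. Reducing the exponents $e_j$ modulo $|L_1/N|<E$
does not change the coset modulo $N$. Hence there is a set $\cT$ of coset
representatives for $L_1/N$, each the output of a program of length $\poly(d)$.

Let $H$ be generated by the groups $\lambda_j(K^\times)$ and
$h\exp(KX_i)h^{-1}$ for $h\in\cT$. By Fact~\ref{f:conn}, $H$ is closed and
connected. Since $N\le H$ and $L_1=N\cT$, the group $H$ is generated by $N$ and
all $L_1$-conjugates of the groups $\exp(KX_i)$. It is therefore normalised by
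$L_1$. Thus $H\cT=HL_1$ is a closed subgroup of $G_\cF$ that contains the
generators of $\cF$. It follows that $G_\cF=H\cT$ and $G_\cF^\circ=H$.

By Fact~\ref{f:conn}, each element of $G_\cF$ is a product of at most $2d^2$
factors of the form $\lambda_j(t)$ or $h\exp(t'X_i)h^{-1}$, followed by one
element of $\cT$. Concatenating programs for these factors gives a program of
length $\poly(d)$.
\end{proof}

We fix $\ell$ as in the theorem and write $\Pi(\cF)$ for $\Pi_\ell(\cF)$.

\subsection{A Decision Procedure}\label{sec:enc}

We first write formulas in the language of rings extended by \emph{exponent
variables} $e$, which range over $\{0,\ldots,E-1\}$, and by atoms $y=x^e$, where
$x$ and $y$ are scalars or matrices of variables.

\begin{lemma}\label{lem:def}
The conditions ``$\cF$ is a \textup(commutative\textup) $s$-frame of height less
than $E$'' and ``$g\in\Pi(\cF)$'' are expressed over $K$ by existential formulas
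of size $\poly(d)$ in this language.
\end{lemma}

\begin{proof}
Represent each $a_{jk}$ as a difference of two exponent variables. Introduce
further variables for inverses and intermediate products. The matrix
$\exp(t'X_i)$ is the finite sum $\sum_{k<d}(t'X_i)^k/k!$, and each step of a
program is a disjunction of $\poly(d)$ cases. The only condition that needs
comment is the semisimplicity of $\cA$. We assert that for some $r\le d^2$ there
are matrices $B_1=\Id,B_2,\ldots,B_r$ such that:
\begin{itemize}
\item each $B_k$ with $k>1$ is the product of some $f_i$ or $\lambda_j(2)$ with
an earlier $B_p$;
\item every product $f_iB_k$ or $\lambda_j(2)B_k$ is a linear combination of
$B_1,\ldots,B_r$;
\item the matrix $(\operatorname{tr}(B_pB_q))_{p,q}$ has an inverse.
\end{itemize}
The first two conditions imply that the $B_k$ span $\cA$, and $\cA$ always has a
basis that satisfies them. The third then says that the $B_k$ are a basis on
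which the trace form is nondegenerate. In characteristic zero the kernel of the
trace form of a matrix algebra is its Jacobson radical. So such $B_k$ exist
exactly when $\cA$ is semisimple.
\end{proof}

All our procedures test a sentence of the following shape, which we call a
\emph{frame sentence}. It has $\poly(d)$ variables and the prefix
$\exists^*\forall^*\exists^*$, with the parameters of a frame in the first block.
It is built from a constant number of copies of the formulas of
Lemma~\ref{lem:def}, a constant number of membership tests in the input
varieties, and $\poly(d)$ further real equations and inequalities of bounded
degree.

\begin{lemma}\label{lem:cost}
A frame sentence can be decided within the bounds of items 1 and 2 of
Theorem~\ref{thm:main}. It can be translated in polynomial time into an
equivalent $\exists^*\forall^*\exists^*$-sentence over the reals.
\end{lemma}

\begin{proof}
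There are two ways to remove the exponent variables.

For the time bound, try each of the $E^{\poly(d)}=b^{\poly(d)}$ values of the
exponents of the frame. Every other exponent variable is quantified in a
subformula $\exists e\,(g_k=g_p^{\,e})$, which we replace by a disjunction of $E$
matrix equations. Each resulting sentence has $\poly(d)$ real variables and
$m\,b^{\poly(d)}$ polynomials of degree $b^{\poly(d)}$. Its length is
$m\,\tau\,b^{\poly(d)}$. Fact~\ref{f:fo} gives item 1.

For the other two claims, represent an exponent by $\kappa=\log_2E=O(d^2\log b)$
variables $z_1,\ldots,z_\kappa$ subject to $z_i^2=z_i$. Express $y=x^e$ by
repeated squaring:
\[ y_0=\Id,\qquad y_i=y_{i-1}^2\,\bigl(z_ix+(1-z_i)\Id\bigr),\qquad y=y_\kappa. \]
The formulas of Lemma~\ref{lem:def} stay existential, so the prefix is unchanged.
The sentence now has $\poly(d,\log b)$ variables. If we expand the input
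polynomials into real and imaginary parts, its length is
$m\,\tau\,b^{\poly(d)}$, and its symbols can be generated on demand in space
$(d\log(mb\tau))^{O(1)}$. Fact~\ref{f:fo} gives item 2.

For a polynomial-time translation, we instead evaluate the input polynomials by
arithmetic circuits with one variable per gate. The gate variables are uniquely
determined, so they can be quantified existentially in the innermost block.
\end{proof}

\begin{proposition}\label{prop:group}
Theorem~\ref{thm:main} holds for group determination and its commutative variant.
\end{proposition}

\begin{proof}
The procedure accepts if there is an $s$-frame $\cF$ of height less than $E$,
commutative in the commutative variant, such that
\begin{equation}\label{eq:closed}
\forall g,h\in\Pi(\cF)\quad gh^{-1}\in\Pi(\cF)
\end{equation}
and $\forall g\,(g\in\Pi(\cF)\Leftrightarrow g\in Z)$. Both conditions are of the
form $\forall^*\exists^*$, so this is a frame sentence and Lemma~\ref{lem:cost}
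applies.

If $Z$ is an $s$-generated group, then Theorem~\ref{thm:env} with $G=S=Z$
supplies a suitable frame. Conversely, \eqref{eq:closed} makes $\Pi(\cF)$ a
subgroup of $G_\cF$. It contains the generators of $\cF$, so it is dense in
$G_\cF$. As $Z=\Pi(\cF)$ is closed, we have $Z=G_\cF$, and
Proposition~\ref{prop:sound} applies.
\end{proof}

\section{Orbit-Closure Determination}\label{sec:orbit}

To use Theorem~\ref{thm:env} we need an ambient group of low degree. In the
sandwich problem $G$ need not preserve $Z$, so $\Sym(Z)$ is not available. The
following group takes its place.

\begin{lemma}\label{lem:amb}
Let $Z\subseteq K^d$ be defined by polynomials of degree at most $b$, and suppose
that $G\bm v\subseteq Z$. Then there is a group $S\ge G$, defined in degree $b$,
with $S\bm v\subseteq Z$.
\end{lemma}

\begin{proof}
Let $W$ be the space of polynomials of degree at most $b$ that vanish on
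$G\bm v$, and put
\[ S=\{g\in\GL_d(K): Q\circ g\in W\text{ for all }Q\in W\}. \]
Since $W$ is finite dimensional, $S$ is a group, and it contains $G$. It is
defined by the equations $Q(g\bm z)=0$ for $Q\in W$ and $\bm z\in G\bm v$, which
have degree at most $b$ in $g$. Taking $\bm z=\bm v$ and letting $Q$ range over
the defining polynomials of $Z$ shows that $S\bm v\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:group}, it remains to treat the sandwich problem. The
procedure accepts if there are a point $\bm v$ and an $s$-frame $\cF$ of height
less than $E$, commutative in the commutative variant, such that:
\begin{enumerate}
\item[(i)] condition~\eqref{eq:closed} holds;
\item[(ii)] $\forall g\in\Pi(\cF)\quad g\bm v\in Z$;
\item[(iii)] $\forall\bm y\in Y\ \ \forall\varepsilon>0\ \ \exists g\in\Pi(\cF)
\quad\|g\bm v-\bm y\|^2<\varepsilon$.
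\end{enumerate}
This is a frame sentence, so Lemma~\ref{lem:cost} gives the three complexity
claims. We check correctness.

Let $G$ and $\bm v$ witness a positive instance. Take $S$ from
Lemma~\ref{lem:amb} and $\cF$ from Theorem~\ref{thm:env}. Then $\Pi(\cF)=G_\cF$,
which gives (i). The inclusions $G_\cF\bm v\subseteq S\bm v\subseteq Z$ give
(ii). Finally, $Y\subseteq\overline{G\bm v}\subseteq\overline{G_\cF\bm v}$, so
(iii) follows from Fact~\ref{f:euc}.

Conversely, suppose that $\cF$ and $\bm v$ satisfy (i)--(iii). By (i), $\Pi(\cF)$
is a dense subgroup of $G_\cF$, so (ii) gives
$\overline{G_\cF\bm v}\subseteq Z$. Varieties are closed in the Euclidean
topology, so (iii) gives $Y\subseteq\overline{G_\cF\bm v}$. By
Proposition~\ref{prop:sound}, $G_\cF$ is $s$-generated, and it is commutative in
the commutative variant. The instance is therefore positive.
\end{proof}

\begin{example}
For the sphere of Example~\ref{ex:sphere} with $s=2$, take $f_1=f_2=\Id$ and
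$X_1=X_2=0$. Let $\lambda_1$ and $\lambda_2$ parametrise the rotations about two
coordinate axes, each with exponents $(1,-1,0)$, and let the other $\lambda_j$ be
trivial. Then $\cA$ is the full matrix algebra and $G_\cF=\mathrm{SO}_3(K)$.
Conditions (i)--(iii) hold with $\bm v=(1,0,0)^{\mathsf T}$ and $Y=Z$. \exend
\end{example}

\begin{remark}
Orbit-closure determination is $\mathsf{coNP}$-hard for every fixed $s$. Given a
system of equations with solution set $V\subseteq K^d$, consider the variety
$Z=\{\bm 0\}\cup(\{1\}\times V)$ in $K^{d+1}$. A dense orbit must contain the
isolated point $\bm 0$, and is then equal to $\{\bm 0\}$. So $Z$ is an orbit
closure exactly when $V$ is empty. We do not determine the exact complexity of
the problem.
\end{remark}

\section{Irreducible Varieties}\label{sec:irr}

If $Z$ is irreducible, density of an orbit is a condition on its dimension. If
the instance is dense, invariance of $Z$ can be tested on polynomially many
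points. Together these observations remove the universal quantifiers.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Koiran showed that, under the generalised Riemann hypothesis, two problems on
systems of integer polynomials lie in $\mathsf{AM}$: solvability over
$K$~\cite{Koi96}, and whether the solution set has at least a given
dimension~\cite{Koi97}. Existential sentences over $K$ reduce to the first of
these. We use both as oracles.

Let $\nu(\bm z)$ be the vector of all monomials of degree at most $b$ evaluated
at $\bm z$. Its length is bounded by the size of the instance. Linear
independence of a list of vectors is an existential condition, since it asserts
the existence of a left inverse. The procedure is as follows.
\begin{enumerate}
\item Compute $k=\dim Z$.
\item Compute the largest $\rho$ for which there are
$\bm z_1,\ldots,\bm z_\rho\in Z$ with
$\nu(\bm z_1),\ldots,\nu(\bm z_\rho)$ linearly independent.
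\item Accept if there are such points $\bm z_1,\ldots,\bm z_\rho$, a point
$\bm v\in Z$, and an $s$-frame $\cF$ of height less than $E$ (commutative in the
commutative variant) such that:
\begin{enumerate}
\item every generator of $\cF$ maps every $\bm z_p$ into $Z$;
\item there are $k$ linearly independent vectors of the form $gXg^{-1}\bm v$,
where $g\in\Pi(\cF)$ and $X$ is one of the $X_i$ or one of the derivatives
$\lambda_j'(1)=P_j\Delta(a_{j1},\ldots,a_{jd})P_j^{-1}$.
\end{enumerate}
\end{enumerate}
By Lemma~\ref{lem:def} and the binary encoding of exponents in
Lemma~\ref{lem:cost}, Step 3 is an existential sentence over $K$ of polynomial
size. So the procedure runs in $\mathsf P^{\mathsf{AM}}$, which lies in
$\Delta_3^p$ because $\mathsf{AM}\subseteq\Pi_2^p$.

Suppose that it accepts. By the maximality of $\rho$, a polynomial of degree at
most $b$ that vanishes at all the $\bm z_p$ vanishes on $Z$. Apply this to
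$Q\circ g$, for an input polynomial $Q$ and a generator $g$ of $\cF$. By (a) we
get $gZ\subseteq Z$, and hence $gZ=Z$. Thus $\overline{G_\cF\bm v}\subseteq Z$.
The vectors in (b) lie in $(\Lie G_\cF)\bm v$, which in characteristic zero is
the tangent space of the orbit. So the orbit has dimension at least $k$, and it
is dense because $Z$ is irreducible. Proposition~\ref{prop:sound} shows that the
instance is positive.

Conversely, let $Z=\overline{G\bm v}$ with $G$ as required. The group $\Sym(Z)$
contains $G$. It is defined in degree $b$, by the equations $Q(g\bm z)=0$ for
input polynomials $Q$ and $\bm z\in Z$. Apply Theorem~\ref{thm:env} with
$S=\Sym(Z)$. The resulting frame satisfies (a). By that theorem and
Fact~\ref{f:conn}, the matrices $gXg^{-1}$ in (b) span $\Lie G_\cF$. Since
$G_\cF\bm v$ has dimension $k$, condition (b) holds as well.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:red}}\label{app}

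We treat separately the cases in which $L^\circ$ is a torus and in which it is
semisimple. Dense generation of connected semisimple groups by two elements is
classical~\cite{Kur}, and dimension counts like the one in Lemma~\ref{lem:ss} are
standard in the subject; see for example~\cite{BGG}. Here the generators have to
lie in prescribed components.

\begin{lemma}\label{lem:torus}
Let $s\ge2$ and let $T=L^\circ$ be a torus. Suppose that $h_1,\ldots,h_s$
generate a finite subgroup $\Phi$ with $T\Phi=L$. Then there are $t_i\in T$ such
that $t_1h_1,\ldots,t_sh_s$ generate $L$ topologically.
\end{lemma}

\begin{proof}
Let $t=(t_1,\ldots,t_s)$ be a topological generator of the torus $T^s$, and let
$H$ be the closed group generated by the $t_ih_i$. Then $HT=L$, so $T'=H\cap T$
is normal in $L$. Put $R=\{w\in\Gamma:w(h)=1\}$. For $w\in R$ we have
$\phi_w(t)\in T'$, and therefore $\phi_w(T^s)\subseteq T'$.

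Consider the $\Phi$-module $V=\Lie T/\Lie T'$. Differentiating~\eqref{eq:phi}
gives, for every $(y_1,\ldots,y_s)\in V^s$, a cocycle $\Gamma\to V$ that sends
$\xi_i$ to $y_i$ and vanishes on $R$. This cocycle factors through the finite
group $\Phi$, so it has the form $w\mapsto w(h)a-a$ for some $a\in V$. Hence
$s\dim V\le\dim V$. It follows that $V=0$, so $T'=T$ and $H=L$.
\end{proof}

The next proof quotes two results on a connected semisimple group $D$. First,
$\Lie D$ has finitely many $D$-conjugacy classes of semisimple
subalgebras~\cite{Rich}. Second, for every nontrivial closed unipotent subgroup
$U$ there is a proper parabolic subgroup that is stable under all automorphisms
of $D$ that preserve $U$~\cite{BT}.

\begin{lemma}\label{lem:ss}
Let $D=L^\circ$ be semisimple, and let $h_1,h_2\in L$. There are $g_1\in Dh_1$
and $g_2\in Dh_2$ such that the closed group they generate contains $D$.
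\end{lemma}

\begin{proof}
Assume $D\ne1$. Fix a Borel subgroup $B$ of $D$ and a maximal torus $T\le B$. All
such pairs are conjugate under $D$, so the normaliser of the pair in $L$ meets
$Dh_1$. By Fact~\ref{f:finite}(1), it does so in some element $h$ of finite
order. Let $\lambda\colon K^\times\to T$ be the sum of the positive coroots. As
$h$ permutes the positive coroots, it commutes with $\lambda(K^\times)$. Put
$g_1=\lambda(2)h$. A suitable power of $g_1$ is $\lambda(2^n)$ with $n\ge1$, so
every closed group that contains $g_1$ contains $\lambda(K^\times)$.

No root is trivial on $\lambda(K^\times)$. A normal subgroup of $D$ that contains
$\lambda(K^\times)$ therefore contains every root subgroup, and so equals $D$.

Call a subalgebra of $\Lie D$ \emph{special} if it is not an ideal and it is
parabolic, or the centraliser of a torus, or semisimple. The special subalgebras
form finitely many $D$-orbits in Grassmannians. Let $O$ be one of these orbits,
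and let $O'\subseteq O$ be the closed set of members normalised by
$\lambda(K^\times)$. If $O'=O$, then the kernel of the action of $D$ on $O$
contains $\lambda(K^\times)$ and so equals $D$. The members of $O$ would then be
ideals. Hence $O'\ne O$, and $\dim O'<\dim O$ because $O$ is irreducible.

For $\mathfrak m\in O'$, the set of elements of $Dh_2$ that normalise
$\mathfrak m$ is either empty or a coset of the normaliser of $\mathfrak m$ in
$D$. Its dimension is at most $\dim D-\dim O$. So the elements of $Dh_2$ that
normalise some member of $O'$ form a constructible set of dimension less than
$\dim D$. Choose $g_2\in Dh_2$ outside these finitely many sets. The closed group
$H$ generated by $g_1$ and $g_2$ then normalises no special subalgebra.

If $H^\circ$ had a nontrivial unipotent radical, then $H$ would normalise a
proper parabolic subalgebra, which is special. So $H^\circ$ is reductive. If its
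connected centre $C$ were nontrivial, then $H$ would normalise the centraliser of
$C$ in $\Lie D$. That subalgebra has nonzero centre, so it is not an ideal and is
special. Hence $H^\circ$ is semisimple. Since $H$ normalises $\Lie H$, this
subalgebra must be an ideal. Thus $H^\circ$ is normal in $D$ and contains
$\lambda(K^\times)$, and so $H^\circ=D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Write $L^\circ=CD$, where $C$ is the connected centre of $L^\circ$ and $D$ is its
derived group. Both are normal in $L$. By Fact~\ref{f:finite}(1), choose
$h_1,\ldots,h_s$ in a finite subgroup of $L$ such that they generate $L/L^\circ$.

Lemma~\ref{lem:torus}, applied to $L/D$, gives $\gamma_i\in C$ such that the
$\gamma_ih_i$ generate $L/D$ topologically. Lemma~\ref{lem:ss}, applied to $L/C$,
gives $\delta_i\in D$, with $\delta_i=1$ for $i>2$, such that the $\delta_ih_i$
generate $L/C$ topologically. Let $H$ be the closed group generated by the $s$
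elements $\gamma_i\delta_ih_i$. Then $HD=L$ and $HC=L$. The second equation gives
$H^\circ C=L^\circ$, and so $[H^\circ,H^\circ]=D$. Hence $D\le H$, and the first
equation gives $H=L$.
\end{proof}

\end{document}
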